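# Critical Dynamics of Dipolar Magnets beyond Mode Coupling Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mode coupling theory predicts that the dipole–dipole interaction makes the asymptotic critical dynamics of a ferromagnet relaxational. We prove this for the nonlinear Langevin equation with Larmor precession, with no factorization, no expansion, and no need for a non-conserving damping term. For Ornstein–Zernike statics in three dimensions, the low-frequency structure factor lies between two fixed multiples of a Lorentzian of width $1/\chi^\alpha(\mathbf q)$, uniformly in the volume and down to $T_c$. The mode coupling exponents $z_T=2$ and $z_L=0$ are therefore exact in this case. For the full Landau–Ginzburg statics we show that the structure factor agrees with that of Model A at every frequency, up to powers of the logarithm of the system size and an additive constant. This holds above, at and below $T_c$, so the dynamic exponents of the two models coincide. The only property of the anisotropy that we use, apart from its decay, is that it leaves no continuous spin symmetry. Dipolar antiferromagnets, uniaxial dipolar ferromagnets and films are included.

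## I. INTRODUCTION

Two interactions compete in the critical dynamics of a real ferromagnet. Exchange is strong but conserves the magnetization, whereas the weak dipole–dipole interaction does not. Frey and Schwabl [1,2], following earlier work on the uniform relaxation [3], derived self-consistent mode coupling equations containing both. Their central result is a crossover to relaxational dynamics. The dynamic exponent changes from $5/2$ to $2$ for the transverse modes and to $0$ for the longitudinal mode, and the Onsager coefficient at zero wave vector stays finite at $T_c$. The theory accounts for many experiments [2] and has since been extended to uniaxial magnets and to the ordered phase [4,5].

These conclusions rest on a factorization of four-spin correlations and on Ornstein–Zernike statics. In three dimensions the factorization has no small parameter, and the estimate of omitted diagrams in Appendix C of Ref. [2] is not claimed there to be rigorous. A different approximation gave $z=1$ [6].

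It is an old expectation that anisotropy leads to the relaxational Model A [7]. Renormalization group studies such as Refs. [8] take that model as their starting point. Recent work with reversible couplings [9] is perturbative and treats models that keep a conserved generator of rotations. On the rigorous side, $z\ge2$ is known for local dynamics with detailed balance [10], and volume-independent relaxation bounds are known for lattice fields whose momenta are all damped [11]. Neither result covers precession with a spin-conserving bath.

In this paper we determine the universality class without approximation. The difficulty is that the bath does not act on the slowest modes at all. Their damping has to be generated by the nonlinear torque, in a critical state about which almost nothing is known rigorously.

Our tools have well-known origins. For Gaussian statics we use the multi-mode expansion of the resolvent developed for lattice gases [12]. In general we combine a sector estimate [13], Hörmander's commutator mechanism [14], and the approximate control of Hairer and Mattingly, which builds on Bismut's formula [15]. What is new, to our knowledge, is that these can be made to work with a loss only logarithmic in the number of spins, and that they then compare two dynamics frequency by frequency.

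Section II introduces the model and states the results. As the simpler case we first treat Ornstein–Zernike statics, in Section III. Section IV proves the main theorem. Sections V and VI give the consequences for measured quantities and for other dipolar systems. Two technical lemmas are proved in the appendices.

## II. DIPOLAR FERROMAGNETS

### A. The Model Hamiltonian

We place spins $S_x\in\mathbb R^3$ on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with $N=L^d$ sites. In units of $k_BT$,
$$
H=\tfrac12\sum_{x,y}S_x\cdot K(x-y)S_y+\frac u4\sum_x|S_x|^4-\sum_xh\cdot S_x ,\tag{2.1}
$$
where the real $3\times3$ matrices satisfy $K(-x)=K(x)^T$. The Gibbs measure is $\mu\propto e^{-H}$, with averages $\langle\cdot\rangle$, scalar product $(\varphi_1,\varphi_2)=\langle\bar\varphi_1\varphi_2\rangle$ and norm $\|\cdot\|$.

For spin configurations, $|S|$ is the Euclidean norm and $|S|_\infty=\max_x|S_x|$. Cross products are taken site by site. The symbol $\nabla$ is the gradient with respect to $S$, and $(D_i\theta)_x=\theta_{x+e_i}-\theta_x$ is the lattice gradient. For a dipolar ferromagnet,
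$$
K=r+D^TD+gK_{\rm dip},\qquad K_{\rm dip}(x)=\frac{1-3\hat x\hat x^T}{4\pi|x|^3}\quad(x\ne0),\tag{2.2}
$$
made periodic by Ewald summation.

### B. Equation of Motion

We study the lattice form of Eq. (6.12) of Ref. [2]:
$$
dS=b(S)\,dt+\sqrt2\,\sigma\,dW,\qquad b=f\,S\times\nabla H-\Omega\nabla H,\qquad \Omega=\sigma^2=\gamma+D^TD .\tag{2.3}
$$
Here $W$ is a standard Brownian motion and $f$ is the mode coupling constant. The case of main interest is $\gamma=0$, in which damping and noise conserve the total spin.

Since $H$ is a Lyapunov function, solutions exist for all times. The measure $\mu$ is invariant, and time reversal changes $f$ into $-f$. Let $P_t=e^{t\mathcal L}$ be the semigroup. Integration by parts gives
$$
(\varphi_1,\mathcal L\varphi_2)=-\langle\nabla\bar\varphi_1\cdot\Omega\nabla\varphi_2\rangle+f\sum_x\langle S_x\cdot(\nabla_x\bar\varphi_1\times\nabla_x\varphi_2)\rangle .\tag{2.4}
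$$

Model A is the equation $dS=-\nabla H\,dt+\sqrt2\,dW$ with the same $H$. Its generator is $-\mathcal A$, where $(\varphi,\mathcal A\varphi)=\mathcal E(\varphi):=\langle|\nabla\varphi|^2\rangle$.

An *observable* is a smooth complex function $F$ with $\langle F\rangle=0$ and $|\nabla F|\le1$. The main examples are the linear observables $F=a\cdot(S-\langle S\rangle)$ with $|a|=1$. These include the Fourier modes and the local spin. With $\zeta=\lambda-i\omega$ and $\lambda>0$, put
$$
I(\omega)={\rm Re}\int_0^\infty e^{-\zeta t}(F,P_tF)\,dt,\qquad I_A(\omega)={\rm Re}\int_0^\infty e^{-\zeta t}(F,e^{-t\mathcal A}F)\,dt .\tag{2.5}
$$
For a Fourier mode these are, up to a factor $\pi$, the dynamic structure factors of the two models at frequency resolution $\lambda$.

### C. Results

We first use the statics assumed in mode coupling theory. Let $d=3$, $u=h=0$ and $L$ odd. In the Brillouin zone set
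$$
K(\mathbf q)=r+\hat q^2+g\,\frac{\mathbf q\mathbf q^T}{q^2},\qquad \hat q^2=\sum_i2(1-\cos q_i).\tag{2.6}
$$
At $\mathbf q=0$, replace $\mathbf q\mathbf q^T/q^2$ by any demagnetization tensor between $0$ and $1$. The precession term remains fully nonlinear.

**Theorem 1.** *Fix $f\ne0$ and $g>0$. There are $C$ and $L_0$, depending only on $f$ and $g$, such that*
$$
C^{-1}I_A(\omega)\le I(\omega)\le C\,I_A(\omega)\tag{2.7}
$$
*for all odd $L\ge L_0$, $L^{-3}\le r\le1$, $0\le\gamma\le1$, $0<\lambda\le1$, $|\omega|\le1$, and all linear observables.*

For the interacting theory we measure all couplings by one large integer $M$. Write $K'(x)=K(x+e_1)-K(x)$, let $|x|$ be the graph distance on the torus, and let $n\times$ denote the matrix $s\mapsto n\times s$. We assume:

- **(A1)** $M^{-1}\le u,|f|\le M$, $\ 0\le\gamma\le M$ and $|h|\le M$.
- **(A2)** $\sum_x\|K(x)\|+\sum_x(1+|x|)\|K'(x)\|\le M$.
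- **(A3)** $\max_x\|[K(x),n\times]\|\ge M^{-1}$ for every unit vector $n$.

Condition (A3) says that no continuous spin rotation leaves the interaction invariant.

**Theorem 2.** *There are $c$ and $M_0$, depending only on $d$, with the following property. Let $M\ge M_0$ and $M^c\le L\le e^M$, and assume (A1)–(A3). Then*
$$
M^{-c}\le\frac{1+I(\omega)}{1+I_A(\omega)}\le M^{c}\tag{2.8}
$$
*for every observable, every real $\omega$, and every $\lambda\in[e^{-M},1]$.*

The theorem assumes nothing about the phase or the decay of correlations.

Let us check the assumptions for Eq. (2.2). Ewald summation changes $K_{\rm dip}$ by $O(L^{-3})$ and its lattice gradient by $O(L^{-4})$. The sums in (A2) are therefore $O(\ln L)$. For a unit vector $e$,
$$
[ee^T,n\times]=-(em^T+me^T),\qquad m=n\times e .\tag{2.9}
$$
This matrix has norm $|m|$, so one of the points $x=e_1,e_2,e_3$ gives (A3). For fixed couplings and large $L$ we may thus take $M=\lceil(\ln L)^2\rceil$.

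Condition (A3) cannot be dropped. Without it, and with $\gamma=h=0$, a component of the total spin can be conserved.

### D. A Relation between the Two Dynamics

Both proofs end with the same identity. Set
$$
U=(\zeta-\mathcal L)^{-1}F,\qquad V=(\zeta+\mathcal A)^{-1}F,\qquad \mathcal E_0(\varphi)=-{\rm Re}(\varphi,\mathcal L\varphi).
$$
Since $P_t$ is a contraction, $\mathcal E_0$ is a non-negative Hermitian form on the domain of $\mathcal L$. We have
$$
I=\lambda\|U\|^2+\mathcal E_0(U),\qquad I_A=\lambda\|V\|^2+\mathcal E(V).\tag{2.10}
$$
Suppose that $V$ lies in the domain of $\mathcal L^*$. Adding $(F,U)=((\zeta+\mathcal A)V,U)$ to $(V,F)=((\bar\zeta-\mathcal L^*)V,U)$ and taking real parts gives
$$
I+I_A=2\lambda\,{\rm Re}(V,U)+{\rm Re}\big((\mathcal A-\mathcal L^*)V,U\big).\tag{2.11}
$$
The first term is at most $2\sqrt{II_A}$. A bound of the same form on the second term confines the ratio $I/I_A$ from both sides.

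By Eq. (2.4), such a bound requires control of the full gradient of $U$. Equation (2.10) controls only $\sigma\nabla U$, and for $\gamma=0$ the operator $\sigma$ vanishes at long wavelengths. The next two sections close this gap.

## III. ORNSTEIN–ZERNIKE STATICS

In this section $C$ and $C'$ are positive constants that depend only on $f$ and $g$. Both $\|K\|$ and $\langle|S_0|^2\rangle=N^{-1}\sum_{\mathbf q}{\rm tr}\,K(\mathbf q)^{-1}$ are bounded, the latter because $d=3$ and $r\ge L^{-3}$.

### A. Multi-Mode Expansion

Let $\mathcal H_n$ be the space of Wick-ordered polynomials of degree $n$, the states with $n$ modes. By Itô's formula, polynomials lie in the domains of $\mathcal L$ and $\mathcal L^*$. On them,
$$
\mathcal L=-\mathcal B+\mathcal R,\qquad\mathcal L^*=-\mathcal B-\mathcal R,\qquad \mathcal R=\beta\cdot\nabla,\qquad\beta=fS\times KS .
$$
The damping $\mathcal B$ acts on each mode separately as $\Omega K$.

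The components of $\beta$ lie in $\mathcal H_2$. Thus $\mathcal R$ changes the parity of a polynomial and raises its degree by at most one. Being antisymmetric, it splits as $\mathcal R_++\mathcal R_-$, where $\mathcal R_\pm:\mathcal H_n\to\mathcal H_{n\pm1}$ and $\mathcal R_-=-\mathcal R_+^*$. Explicitly, $\mathcal R_+\varphi$ is the Wick product of $\beta$ with $\nabla\varphi$.

For a constant vector $\alpha$, Wick's theorem gives
$$
\|\alpha\cdot\beta\|^2\le2f^2\|K^{1/2}(\alpha\times)K^{-1/2}\|_{\rm HS}^2\le2f^2\|K\|\langle|S_0|^2\rangle|\alpha|^2 .
$$
So the covariance matrix of $\beta$ is bounded. A Wick product is a symmetrized tensor product, and therefore
$$
\|\mathcal R_+\varphi\|^2\le C\mathcal E(\varphi)\le C'\|\varphi\|^2\qquad(\varphi\in\mathcal H_n,\ n\le3).\tag{3.1}
$$

Call a mode *soft* if $|\mathbf q|\le k_0$ and *hard* otherwise. The soft and hard parts of $S$ are independent. Let $\beta^{\rm h}$ be $\beta$ evaluated on the hard part. Its components also lie in $\mathcal H_2$.

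**Lemma 1.** *If $k_0$ is small and $L$ is large, then $\|\alpha\cdot\beta^{\rm h}\|^2\ge C^{-1}|\alpha|^2$ for every complex $\alpha$ with only soft Fourier components.*

*Proof.* By translation invariance it suffices to take $\alpha_x=N^{-1/2}ne^{-i\mathbf q\cdot x}$. Symmetrizing in the two spins gives
$$
\alpha\cdot\beta^{\rm h}=\frac f{2\sqrt N}\sum_{\mathbf p}S_{\mathbf q-\mathbf p}\cdot\Gamma_{\mathbf p}S_{\mathbf p},\qquad\Gamma_{\mathbf p}=K(\mathbf q-\mathbf p)(n\times)-(n\times)K(\mathbf p),
$$
where $\mathbf p$ and $\mathbf q-\mathbf p$ are both hard. Hence
$$
\|\alpha\cdot\beta^{\rm h}\|^2\ge\frac{f^2}{2N\|K\|^2}\sum_{\mathbf p}\|\Gamma_{\mathbf p}\|^2_{\rm HS}.
$$
Take $k_0\le1/4$ and keep only the shell $1\le|\mathbf p|\le2$. There,
$$
\Gamma_{\mathbf p}=g[e_{\mathbf p}e_{\mathbf p}^T,n\times]+O\big((1+g)k_0|n|\big),\qquad e_{\mathbf p}=\mathbf p/|\mathbf p|.
$$
By Eq. (2.9) and cubic symmetry, the squared Hilbert–Schmidt norm of the commutator has shell average $\frac43|n|^2$. The shell contains a fixed fraction of all wave vectors. Choosing $k_0$ to be a small multiple of $g/(1+g)$ proves the lemma. ∎

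### B. Proof of Theorem 1

Let $U_n$ be the component of $U$ in $\mathcal H_n$. For the form $\mathcal E_0$ we have $\mathcal E_0(U_n,U)=(\mathcal BU_n,U)=\mathcal E_0(U_n)$. The Schwarz inequality then gives $\mathcal E_0(U_n)\le\mathcal E_0(U)\le I$.

Write $U_n=U_n^0+U_n'$, where $U_n^0$ contains only soft modes and every term of $U_n'$ contains a hard one. Since $\Omega K\ge C^{-1}$ on hard modes,
$$
\|U_n'\|^2\le CI .\tag{3.2}
$$

For $n=1,2$ choose the test function $\varphi=\beta^{\rm h}\cdot\nabla U_n^0\in\mathcal H_{n+1}$. It is the part of $\mathcal R_+U_n^0$ with exactly two hard modes, so $(\varphi,\mathcal R_+U_n^0)=\|\varphi\|^2$. Because $F\in\mathcal H_1$, we have $((\bar\zeta-\mathcal L^*)\varphi,U)=(\varphi,F)=0$. Written out, this is
$$
\|\varphi\|^2=\big((\bar\zeta+\mathcal B)\varphi,U_{n+1}\big)+(\mathcal R_+\varphi,U_{n+2})-(\varphi,\mathcal R_+U_n').\tag{3.3}
$$
The operator $\mathcal B$ conserves the number of hard modes, and $\mathcal R_+$ removes at most one. We may therefore replace $U_{n+1}$ and $U_{n+2}$ by their primed parts. Equations (3.1) and (3.2) now bound the right side by $C\|\varphi\|\sqrt I$, so $\|\varphi\|^2\le CI$.

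On the other hand, Lemma 1, applied at fixed soft modes, gives $\|\varphi\|^2\ge C^{-1}\mathcal E(U_n^0)$. Together with Eq. (3.2),
$$
\mathcal E(U_1)+\mathcal E(U_2)\le CI .\tag{3.4}
$$

Finally, $V$ is linear in $S$. Thus $(\mathcal A+\mathcal B)V\in\mathcal H_1$, $\mathcal RV\in\mathcal H_2$, and $\nabla V$ is constant. By Eq. (2.4),
$$
\big|((\mathcal A-\mathcal L^*)V,U)\big|\le\mathcal E(V)^{1/2}\Big[(1+\|\Omega\|)\,\mathcal E(U_1)^{1/2}+|f|\,\langle|S_0|^2\rangle^{1/2}\mathcal E(U_2)^{1/2}\Big].
$$
Equation (2.11) becomes $I+I_A\le C\sqrt{II_A}$, which is Theorem 1. ∎

## IV. LANDAU–GINZBURG STATICS

For $u>0$ there is no mode expansion, and we work with spin configurations directly. We write $X\lesssim Y$ for $X\le M^cY$. The constant $c$ depends only on $d$ and may change from line to line. Set
$$
R=12M,\qquad\delta=e^{-M^3/2}.
$$
A quantity is *negligible* if it is at most $e^{cM}\delta^{1/2}$. It remains so after multiplication by $e^{cM}$, and it is less than $1$ for large $M$. The space of smooth functions that are bounded together with all their derivatives is $C_b^\infty$.

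### A. Typical Configurations

Define $3\times3$ matrices $G_x(S)$ by
$$
G_x(S)\,n=\sum_y[K'(x-y),n\times]\,S_y ,\qquad\|G_x(S)\|\le2M|S|_\infty .\tag{4.1}
$$
They measure how the local field fails to follow a rotation of the spins about $n$. Let
$$
m(S)=\min_B\ \min_{|n|=1}\ \max_{x\in B}|G_x(S)n|,
$$
where $B$ runs over all cubes of side $\ell=M^{10}+1$.

**Lemma 2.** *There is $\rho\in(0,1)$ with $\rho^{-1}\lesssim1$ such that the set $\mathcal G_0=\{|S|_\infty\le R/2,\ m(S)\ge2\rho\}$ satisfies $\mu(\mathcal G_0)\ge1-\delta$.*

The proof is in Appendix A. We also use the larger set $\mathcal G=\{|S|_\infty\le R-1,\ m(S)\ge\rho\}$.

### B. Action of the Torque on Long Wavelengths

Let $J(S)$ be the Jacobian matrix of the drift $b$.

**Lemma 3.** *For $S\in\mathcal G$ and all $\theta\in\mathbb R^{3N}$,*
$$
|\theta|\lesssim|\sigma\theta|+|\sigma J(S)^T\theta| .\tag{4.2}
$$

*Proof.* The quartic term exerts no torque, so
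$$
Jv=f\,v\times(KS-h)+f\,S\times Kv-\Omega H''v .\tag{4.3}
$$
Transposing gives $J^T\theta=fT\theta+f\theta\times h-H''\Omega\theta$, with $T\theta=K(\theta\times S)-\theta\times KS$. The lattice gradient of $T\theta$ is
$$
(D_1T\theta)_x=G_x\theta_x+\sum_yK'(x-y)\big((\theta_y-\theta_x)\times S_y\big)-(D_1\theta)_x\times(KS)_{x+e_1}.
$$
Translating $\theta$ by $y$ changes it by at most $|y|\,|D\theta|$ in norm. By (A2), the last two terms therefore have norm at most $2MR|D\theta|$. We also have $|DX|\le|\sigma X|$ for every $X$, and $|H''\Omega\theta|\lesssim|\sigma\theta|$. It follows that
$$
\sum_x|G_x\theta_x|^2\lesssim|\sigma\theta|^2+|\sigma J^T\theta|^2 .\tag{4.4}
$$

Let $\theta_B$ be the mean of $\theta$ over a cube $B$. Since $m(S)\ge\rho$, some $x\in B$ satisfies
$$
\rho|\theta_B|\le|G_x\theta_B|\le|G_x\theta_x|+2MR|\theta_x-\theta_B| .
$$
The Poincaré inequality on the cube gives $\sum_{x\in B}|\theta_x-\theta_B|^2\le\ell^2\sum_{x\in B}|(D\theta)_x|^2$. Hence
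$$
\sum_{x\in B}|\theta_x|^2\lesssim\sum_{x\in B}\big(|G_x\theta_x|^2+|(D\theta)_x|^2\big).
$$
Sum over all cubes and use Eq. (4.4). ∎

### C. Removal of Large Spins

Appendix B proves the following lemma.

**Lemma 4.** *One can modify $H$, $b$ and $F$ outside $\{|S|_\infty\le R\}$, changing $I$ and $I_A$ only negligibly, so that the following hold.*

1. *The new Gibbs measure is invariant and gives $\mathcal G_0$ probability at least $1-\delta$.*
2. *The components of $b$ and $\nabla H$ lie in $C_b^\infty$. Moreover $|b|_\infty$, $|\nabla H|_\infty$, $\|J\|$ and $\|H''\|$ are at most some $\kappa\lesssim1$ everywhere.*
3. *$F\in C_b^\infty$, $|\nabla F|\le1$ and $\sup|F|\le e^{cM}$.*
4. *For $\varphi_1,\varphi_2\in C_b^\infty$,*
$$
|(\varphi_1,\mathcal L\varphi_2)|\lesssim\mathcal E(\varphi_1)^{1/2}\mathcal E(\varphi_2)^{1/2}.\tag{4.5}
$$

For the rest of this section all symbols refer to the modified model. Its semigroup preserves $C_b^\infty$, and $|\nabla P_t\varphi|\le e^{\kappa t}\sup|\nabla\varphi|$.

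### D. Smoothing over a Short Time

**Lemma 5.** *There is $t_0\le\min(1,1/\kappa)$ with $t_0^{-1}\lesssim1$ such that $P=P_{t_0}$ satisfies, for $S\in\mathcal G$ and $\varphi\in C_b^\infty$,*
$$
|\nabla P\varphi|^2(S)\le\tfrac18\,P|\nabla\varphi|^2(S)+M^c\big(P|\varphi|^2-|P\varphi|^2\big)(S).\tag{4.6}
$$

*Proof.* It suffices to treat real $\varphi$. We shall cancel most of an initial displacement $v$, with $|v|=1$, by shifting the noise.

Put $J_0=J(S)$. Lemma 3 bounds from below the adjoint of the map $(p_1,p_2)\mapsto J_0\sigma p_1+\sigma p_2$. So there are $p_1,p_2$ with
$$
J_0\sigma p_1+\sigma p_2=-v,\qquad|p_1|+|p_2|\lesssim1 .
$$
For $t\le\min(1,1/\kappa)$ define, on $0\le s\le t$,
$$
w(s)=\frac{6s(t-s)}{t^3},\qquad \bar w(s)=\int_s^tw,\qquad k_s=\dot w(s)p_1+w(s)p_2 .
$$
The path $v_s=\bar w(s)v+w(s)\sigma p_1$ runs from $v$ to $0$. It obeys $\dot v_s=w(s)J_0\sigma p_1+\sigma k_s$.

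Let $S_s$ be the process started at $S$. Let $y_s$ solve $\dot y_s=J(S_s)y_s+\sigma k_s$ with $y_0=v$. This is the response to a shift of $S$ by $v$ and of $W$ by $2^{-1/2}\int k$. The Cameron–Martin formula gives
$$
v\cdot\nabla P_t\varphi(S)=\mathbb E[\nabla\varphi(S_t)\cdot y_t]-2^{-1/2}\,\mathbb E\Big[\varphi(S_t)\int_0^tk_s\cdot dW_s\Big].\tag{4.7}
$$

The difference $\epsilon_s=y_s-v_s$ starts at zero and satisfies
$$
\dot\epsilon_s=J(S_s)\epsilon_s+\bar w(s)J(S_s)v+w(s)\big(J(S_s)-J_0\big)\sigma p_1 .\tag{4.8}
$$
We have $\|J(S')-J_0\|\lesssim|S'-S|_\infty$. This follows from Eq. (4.3) when $|S'-S|_\infty\le1$, and from $\|J\|\le\kappa$ otherwise.

Furthermore $\mathbb E|S_s-S|^2_\infty\lesssim s$. Indeed, $|b|_\infty\le\kappa$, and taking the maximum over $3N$ Gaussian variables costs only a factor of order $\ln N\le dM$.

Gronwall's inequality and $\int_0^t w=1$ now give $\mathbb E|y_t|^2=\mathbb E|\epsilon_t|^2\lesssim t$. Fix $t=t_0$, a negative power of $M$ so small that $\mathbb E|y_t|^2\le1/16$. Then $\int|k_s|^2ds\lesssim t_0^{-3}\lesssim1$.

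The stochastic integral in Eq. (4.7) has mean zero, so we may subtract the mean of $\varphi(S_t)$. Applying the Schwarz inequality to both terms and maximizing over $v$ proves Eq. (4.6). ∎

### E. Gradient of the Resolvent

Lemma 5 holds only on $\mathcal G$. We therefore compare $U$ with the resolvent of a process that is killed outside this set.

**Lemma 6.** *There is a function $\hat U$ such that $\|U-\hat U\|$ is negligible and $\mathcal E(\hat U)\lesssim1+I$. It is a limit of $C_b^\infty$ functions in the norm $(\|\cdot\|^2+\mathcal E)^{1/2}$.*

*Proof.* The function $m$ has Lipschitz constant $2M$. Hence $\mathcal G_0$ is at distance at least $\rho/2M$ from the complement of $\mathcal G$. Choose a smooth $\Theta$ with values in $[0,1]$, equal to $1$ on $\mathcal G_0$ and $0$ outside $\mathcal G$, with $|\nabla\Theta|\lesssim1$. Put
$$
Q\varphi=\Theta P\varphi,\qquad\mathcal D(\varphi)=\|\varphi\|^2-\|P\varphi\|^2 .
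$$
Note that $\mathcal D^{1/2}$ is a seminorm bounded by $\|\cdot\|$. Integrate Eq. (4.6), using the invariance of $\mu$ and the fact that $\nabla\Theta=0$ on $\mathcal G_0$. The result is
$$
\mathcal E(Q\varphi)^{1/2}\le\tfrac12\mathcal E(\varphi)^{1/2}+M^c\mathcal D(\varphi)^{1/2}+M^c\delta^{1/2}\sup|\varphi| .\tag{4.9}
$$

Let $F_s=\int_0^se^{-\zeta t}P_tF\,dt$. For $s\le t_0$ we have $\mathcal E(F_s)\lesssim1$. Now
$$
U=\sum_{n\ge0}e^{-n\zeta t_0}P^nF_{t_0},\qquad\text{and we define}\qquad\hat U=\sum_{n\ge0}e^{-n\zeta t_0}Q^nF_{t_0}.
$$
Both $P$ and $Q$ contract the $L^2$ norm and the supremum norm, and $\|(P-Q)\varphi\|\le\delta^{1/2}\sup|\varphi|$. Telescoping gives
$$
\|U-\hat U\|\le(\lambda t_0)^{-2}\delta^{1/2}\sup|F|,
$$
which is negligible. Also $\sup|\hat U|\le e^{cM}$.

By Eq. (4.9), $\mathcal E(Q^nF_{t_0})$ is bounded in $n$. The series for $\hat U$ thus converges in the stated norm, and Eq. (4.9) extends to $\varphi=\hat U$. Insert this in $\hat U=F_{t_0}+e^{-\zeta t_0}Q\hat U$ and absorb the term $\frac12\mathcal E(\hat U)^{1/2}$. We obtain
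$$
\mathcal E(\hat U)\lesssim1+\mathcal D(\hat U)\lesssim1+\mathcal D(U).
$$

It remains to bound $\mathcal D(U)$. Since $P_sU=e^{\zeta s}(U-F_s)$,
$$
\mathcal D(U)=2\int_0^{t_0}\mathcal E_0(P_sU)\,ds\le4e^2\int_0^{t_0}\big[\mathcal E_0(U)+\mathcal E_0(F_s)\big]ds\lesssim I+1 .
$$
The last step uses Eqs. (2.10) and (4.5). ∎

### F. Proof of Theorem 2

We first check that $V$ lies in the domain of $\mathcal L^*$. Compactly supported smooth functions are a core for $\mathcal A$, and they satisfy Bochner's identity [16],
$$
\|\nabla^2\varphi\|^2=\|\mathcal A\varphi\|^2-\langle\nabla\bar\varphi\cdot H''\nabla\varphi\rangle .
$$
On these functions $\mathcal L^*$ is the second-order operator with $f$ replaced by $-f$, whose coefficients are bounded by $e^{cM}$. Therefore $\|\mathcal L^*\varphi\|\le e^{cM}(\|\mathcal A\varphi\|+\|\varphi\|)$. Since $\mathcal L^*$ is closed, this extends to the whole domain of $\mathcal A$.

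By the spectral theorem, $\|\mathcal AV\|\le\|F\|$ and $\|V\|\le\|F\|/\lambda$. Thus $\|(\mathcal A-\mathcal L^*)V\|\le e^{cM}$, and replacing $U$ by $\hat U$ in the last term of Eq. (2.11) causes a negligible error.

Equation (4.5) extends by approximation to the pair $V,\hat U$. With Lemma 6 and Eq. (2.10) it gives
$$
\big|((\mathcal A-\mathcal L^*)V,\hat U)\big|\lesssim\mathcal E(V)^{1/2}\mathcal E(\hat U)^{1/2}\lesssim\sqrt{I_A(1+I)} .
$$
Equation (2.11) now yields
$$
(1+I)+(1+I_A)\lesssim\sqrt{(1+I)(1+I_A)} .
$$
This is Eq. (2.8) for the modified model. By Lemma 4 it also holds for the original one. ∎

## V. APPLICATION TO MEASURED QUANTITIES

### A. Neutron Scattering

We write $X\asymp Y$ when $X/Y$ is bounded above and below by positive constants depending only on $f$ and $g$.

For the statics (2.6), a mode with polarization $\alpha=T,L$ has $I_A={\rm Re}\,[\chi^\alpha/(\zeta+1/\chi^\alpha)]$. Theorem 1 is uniform in $L$ and $\lambda$. It therefore holds for every thermodynamic limit point of the correlation function, including $r\to0$ at $\mathbf q\ne0$. Letting $\lambda\to0$ gives
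$$
S^\alpha(\mathbf q,\omega)\asymp\frac1{\omega^2+\chi^\alpha(\mathbf q)^{-2}}\qquad(|\omega|<1).\tag{5.1}
$$
With $r=\xi^{-2}$ and $g=q_D^2$, the widths $\Gamma=\chi/I(0)$ obey
$$
\Gamma^T\asymp q^2+\xi^{-2},\qquad\Gamma^L\asymp q^2+\xi^{-2}+q_D^2 .\tag{5.2}
$$
This is the dependence on $q$ and $\xi$ that mode coupling theory finds in the dipolar critical and dipolar hydrodynamic regions [2]. Vertex corrections and decays into three or more modes cannot change it, even by a logarithm.

### B. Magnetic Relaxation and Hyperfine Interactions

We keep the statics (2.6). At $\mathbf q=0$, Theorem 1 shows that the kinetic coefficient $\chi^2/I(0)$ stays bounded away from both zero and infinity as $T\to T_c$. This is so even when its bare value $\gamma$ vanishes.

For the local spin, and $L\to\infty$, the theorem gives the autocorrelation time
$$
\tau_c\asymp\int d^3q\,\big(2(\chi^T)^2+(\chi^L)^2\big)\asymp\xi .
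$$

### C. The Dynamic Exponent of the Interacting Theory

Take the interaction (2.2) with fixed $u>0$, $f\ne0$ and $g>0$, and with $r$ in a bounded interval. Choose $M=\lceil(\ln L)^2\rceil$ and $\lambda=e^{-M}$. For a linear observable with variance $\chi$, define the relaxation times $\tau=I(0)/\chi$ and $\tau_A=I_A(0)/\chi$.

**Corollary.** *If $\chi\ge L^\varepsilon$ for a fixed $\varepsilon>0$, then*
$$
\ln\tau=\ln\tau_A+O(\ln\ln L),\qquad\tau\ge\chi\,(\ln L)^{-c}.\tag{5.3}
$$

*Proof.* The spectral measure of $\mathcal A$ in the state $F$ has mass $\chi$ and first moment $\mathcal E(F)=1$. Jensen's inequality gives $I_A(0)\ge\chi^2/(1+\lambda\chi)$. By Eq. (A.1), $\chi\le4M^2N\le1/\lambda$, so $I_A(0)\ge\chi^2/2$. The additive constants in Eq. (2.8) can then be dropped. ∎

Let $1/q$ or $\xi$ grow as any positive power of $L$, however small. If either relaxation time of a critical mode follows a power law, the other follows the same one:
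$$
z=z_A .\tag{5.4}
$$
If the static susceptibility scales as $q^{-2+\eta}$, then also $z\ge2-\eta$. Since $\eta$ is small at the dipolar fixed point [17], this excludes $z=1$ as the asymptotic exponent of Eq. (2.3).

Equation (5.4) also justifies computing $z$ from the purely relaxational model. Any deviation from the mode coupling value $2$ is already present in Model A, and precession contributes nothing to it.

### D. The Ferromagnetic Phase

Theorem 2 holds below $T_c$ and in a field. The spectral theorem shows that $I_A(\omega)$ is non-increasing in $|\omega|$. Therefore
$$
1+I(\omega)\le M^{2c}\big(1+I(\omega')\big)\qquad\text{whenever }|\omega'|\le|\omega| .\tag{5.5}
$$
A spin-wave peak can thus exceed the intensity at lower frequencies, plus a constant, by at most a power of $\ln L$. It cannot sharpen as a power of $1/q$, as it does in the hydrodynamics of the isotropic ferromagnet.

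This is an asymptotic statement. It does not conflict with the well-resolved spin waves seen in EuS at finite $q$ [5].

## VI. OTHER DIPOLAR SYSTEMS

Conditions (A2) and (A3) do not involve the sign or symmetry of a finite-range exchange. To check (A3), apply Eq. (2.9) at points on the coordinate axes beyond the exchange range. Theorem 2 and its corollary therefore cover the following cases of Eq. (2.1).

*Dipolar antiferromagnets.* The staggered magnetization has the dynamic exponent of Model A with the same statics. This is the exact counterpart of the mode coupling crossover from $3/2$ to $2$ [2].

*Uniaxial dipolar ferromagnets.* Adding the Larmor precession to the relaxational model of Ref. [8] changes no power law. The comparison is too coarse to transfer the logarithmic corrections expected in three dimensions.

*Two-dimensional systems.* For $d=2$ the kernel (2.2) is summable. A unit vector cannot be parallel to both $e_1$ and $e_2$, so (A3) holds. Equation (2.8) then applies in every equilibrium phase of such a film.

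## VII. CONCLUSIONS AND OUTLOOK

We have shown that precession, a spin-conserving bath and an interaction without continuous spin symmetry together produce the dynamics of Model A. For Ornstein–Zernike statics the agreement is within constant factors in the thermodynamic limit, and it proves the asymptotic exponents of Frey and Schwabl. For Landau–Ginzburg statics it is within powers of $\ln L$, at all temperatures.

Several questions remain open. Our constants are far from optimal, so they determine neither the scaling functions nor the position of the crossover. For these, mode coupling theory remains the quantitative tool. We have not computed $z_A$, and we do not know whether the logarithms in Theorem 2 can be removed. Finally, the proofs need a bath, although it may conserve spin. They do not apply to an isolated spin system, whose energy is conserved.

## APPENDIX A: PROOF OF LEMMA 2

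*Large spins.* Let $k=M^3$ and $\nu=\langle|S_x|^k\rangle^{1/k}$. Integration by parts gives
$$
\langle|S_x|^{k-4}S_x\cdot\nabla_xH\rangle=(k-1)\langle|S_x|^{k-4}\rangle .
$$
By Hölder's inequality, translation invariance and (A2), we obtain $u\nu^4\le k+M\nu^2+M\nu$. If $\nu\ge1$, this implies $\nu^2\le2M^2+\sqrt{Mk}=3M^2$. In all cases,
$$
\nu\le2M,\qquad\mu(|S|_\infty>R/2)\le N\,3^{-M^3}.\tag{A.1}
$$

*A non-zero matrix element.* Fix a unit vector $n$, and let $x_0$ be a point given by (A3). The norms $\|[K(x),n\times]\|$ sum to at most $2M$. Among the points $x_0+je_1$ with $1\le j\le4M^2$, one therefore has norm at most $1/2M$.

Telescoping along this line gives $y_0$ with $\|[K'(y_0),n\times]\|\ge1/8M^3$. For large $M$, some entry $(\alpha,\beta)$ of this matrix has modulus at least $a_0=M^{-4}$. By (A2), $|y_0|\le M^5$.

*Many test sites.* In a cube $B$ choose $k$ sites $x_1,\dots,x_k$ on a line in direction $e_1$, with spacing $M^7$. Condition on all spin components except $\xi_i=S^\beta_{x_i-y_0}$. The $k$ numbers $Y_j=(G_{x_j}n)^\alpha$ are affine functions of $\xi$, with coefficient matrix
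$$
A_{ji}=[K'(y_0+x_j-x_i),n\times]^{\alpha\beta}.
$$
The diagonal entries have modulus at least $a_0$. By (A2), the moduli of the off-diagonal entries in each row sum to at most $4M^{-6}\le a_0/2$. Gershgorin's theorem gives $|\det A|\ge(a_0/2)^k$.

*The conditional density.* Write the conditional density of $\xi$ as $e^{-E(\xi)}$. Let $1\le\kappa_0\lesssim1$ bound $\|H''\|$ on $\{|S|_\infty\le R+1\}$. Take $\xi$ with $|S|_\infty\le R$. For $y$ in the cube $[-\kappa_0^{-1/2},\kappa_0^{-1/2}]^k$,
$$
E(\xi+y)\le E(\xi)+\nabla E(\xi)\cdot y+k/2 .
$$
Integrating over this cube and using Jensen's inequality gives $1\ge(2\kappa_0^{-1/2})^ke^{-E(\xi)-k/2}$. Hence $e^{-E(\xi)}\le\kappa_0^{k/2}$.

Choose $\rho=a_0/(12e\kappa_0^{1/2})$. Then
$$
\mu\big(|S|_\infty\le R,\ \max_j|Y_j|\le3\rho\big)\le\big(12\rho\,\kappa_0^{1/2}/a_0\big)^k=e^{-M^3}.\tag{A.2}
$$

*All directions and cubes.* The unit sphere has a net of mesh $\rho/2MR$ with at most $M^c$ points. If $|S|_\infty\le R$ and $m(S)<2\rho$, then by Eq. (4.1) the event in Eq. (A.2) occurs for some cube and some net point. There are $N\le e^{dM}$ cubes. The union bound and Eq. (A.1) give $\mu(\mathcal G_0^c)\le\delta$. ∎

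## APPENDIX B: PROOF OF LEMMA 4

*The modified model.* Fix a smooth function $\phi\ge0$ that vanishes on $(-\infty,0]$ and equals $t$ for $t\ge1$. Put
$$
p(t)=\int_0^te^{-\phi(t'-R)}dt',\qquad\psi(s)=p(|s|)\,\frac s{|s|}.
$$
The map $\psi$ is a diffeomorphism of $\mathbb R^3$ onto an open ball of radius $R'\le R+2$. It is the identity for $|s|\le R$, and $\|\psi'\|\le1$. Let it act on each spin, and define
$$
\tilde H=H\circ\psi-\sum_x\ln\det\psi'(S_x),\qquad\tilde b=f\,\psi(S)\times\nabla\tilde H-\Omega\nabla\tilde H,\qquad\tilde F=F\circ\psi .
$$
Here $-\ln\det\psi'(s)=\phi(|s|-R)+2\ln\big(|s|/p(|s|)\big)$. This function and $\psi$ have bounded derivatives of every positive order, and the bounds on the first two are absolute constants. With (A1) and (A2), this proves item 2.

Since $|F(S)|\le|S|+\langle|S|\rangle$, item 3 follows from Eq. (A.1).

The image of $\tilde\mu\propto e^{-\tilde H}$ under $\psi$ is $\mu$ conditioned on $|S|_\infty<R'$. Therefore $\tilde\mu\ge\mu$ on $\{|S|_\infty\le R\}$. Consequently $\tilde\mu(\mathcal G_0)\ge1-\delta$, and the two measures differ by at most $\delta$ in total variation.

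The radial field $\psi$ has zero curl. Hence Eq. (2.4) holds for the modified model, with $\psi(S_x)$ in place of $S_x$. This gives the invariance of $\tilde\mu$ and, because $|\psi|\le R+2$, Eq. (4.5).

*Comparison of the spectra.* Couple the two stationary processes with the same noise, and with initial states that agree with probability at least $1-\delta$. When the initial states agree, the processes coincide until $|S|_\infty$ exceeds $R$.

Divide the time interval $[0,e^{2M}]$ into steps of length $\Delta=M^{-c}$. For a suitable $c$, the modified drift moves no spin by more than $R/4$ within a step. By the Gaussian tail bound, the noise moves some spin by more than $R/4$ with probability at most $\delta$. At the start of each step, stationarity gives $|S|_\infty\le R/2$ except with probability $\delta$. The coupling therefore fails before time $e^{2M}$ with probability at most $e^{cM}\delta$.

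By Eq. (A.1), the fourth moments of $F$ and $\tilde F$ are at most $e^{cM}$. The Schwarz inequality then shows that the two correlation functions differ negligibly up to time $e^{2M}$. Since $\lambda\ge e^{-M}$, later times contribute at most $e^{cM}\exp(-e^M)$ to Eq. (2.5).

The same argument with $f=0$ and $\Omega=1$ applies to $I_A$. ∎
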